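# Sharp speed limits for geometric phases in terms of the time-averaged state

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cyclic evolution with Aharonov-Anandan phase $\gamma$ has Fubini-Study length at least $\sqrt{\gamma(2\pi-\gamma)}$. We strengthen this isoholonomic inequality by an explicit remainder that depends on the eigenvalues of the averaged state. These eigenvalues measure how strongly the phase responds to static perturbations. The resulting time bound is attained for every phase and every majorization constraint on the eigenvalues, and it can exceed the earlier bound by an arbitrary factor. We identify all evolutions that saturate it. We also strengthen the isoholonomic inequalities for gates and mixed states, and we find the exact cost of every holonomy under a bound on its sensitivity.

## 1. Introduction

Berry [1] found that a state carried adiabatically around a loop returns with a phase fixed by the geometry of the loop. Aharonov and Anandan [2] showed that such a phase belongs to every cyclic evolution, however fast. Geometric phases and their non-Abelian counterparts are now used to build quantum gates, for which both speed and insensitivity to errors matter.

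Hörnedal and Sönnerborn [3] derived three tight bounds on the time $\tau$ needed to generate a phase $\gamma\in[0,2\pi)$. Their bound of Mandelstam-Tamm type, which allows arbitrary driving, is

$$
\tau\,\langle\!\langle\Delta H_t\rangle\!\rangle\ \ge\ \sqrt{\gamma(2\pi-\gamma)}, \tag{1}
$$

where double brackets denote a time average. It is an isoholonomic inequality in the sense of Montgomery [4]. Sönnerborn has extended it to holonomic gates [5, 6] and mixed states [7], and related inequalities appear in band theory [8]. These bounds depend on the holonomy alone, and the loops that saturate (1) never leave a two-dimensional subspace. They do not tell us how much time it costs to make a phase robust.

In this paper we determine that cost. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the time-averaged state, and put $T_k=\sum_{i>k}\lambda_i$. Our main result is that every cyclic evolution satisfies

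$$
\tau^2\langle\!\langle\Delta^2H_t\rangle\!\rangle\ \ge\ \gamma(2\pi-\gamma)+4\pi^2\max\Big\{\sum_{k\text{ even}}kT_k,\ \sum_{k\text{ odd}}kT_k-\frac{\min\{\gamma,2\pi-\gamma\}}{2\pi}\Big\}. \tag{2}
$$

If the state is averaged over arc length instead, the left side can be replaced by the square of the left side of (1). Thus (2) contains (1).

The method follows Hurwitz's Fourier proof of the planar isoperimetric inequality [9] and uses the known expression for the geometric phase as a mean harmonic [10]. Counting harmonics also has precedents among speed limits. Margolus and Levitin [11] did so for undriven cycles through several orthogonal states. In robust control, where universal first-order robustness [12] and its cost in time [13] have been studied, the closest work is that of Balada Gaggioli [14]. It treats driven propagators that return to the identity up to a phase. There a bound on the largest eigenvalue of a Gram operator limits the weight of each harmonic, and filling the lowest harmonics gives a time bound that constant controls can attain. We use the same filling idea. What is new, to our knowledge, is the exact solution with the geometric phase and all the tails $T_k$ constrained together, its equality cases, and its extension to non-Abelian holonomies.

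Section 2 introduces the averaged state. Section 3 discusses (2), its tightness, and its consequences. Section 4 treats gates and mixed states, and Section 5 gives a companion bound of Margolus-Levitin type. The derivations are collected in Section 6.

**Remark.** We call a bound tight if, for every phase and every finite probability vector $\sigma$, its value at $\sigma$ is attained by an evolution whose averaged state is majorized by $\sigma$. The dimension is not fixed in advance. Section 3.3 treats the most robust case in a fixed dimension, up to an additive constant.

## 2. The Aharonov-Anandan phase and the averaged state

We set $\hbar=1$ and work in a separable Hilbert space. Curves are defined for $0\le t\le\tau$ and are absolutely continuous with square-integrable velocity.

A closed curve of pure states $\rho_t$ has a horizontal lift, that is, a curve of unit vectors with $\rho_t=|\psi_t\rangle\langle\psi_t|$ and $\langle\psi_t|\dot\psi_t\rangle=0$. The geometric phase is defined by $\psi_\tau=e^{i\gamma}\psi_0$. We write

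$$
x=\frac{\gamma}{2\pi}\in[0,1),\qquad x_*=\min\{x,1-x\}.
$$

If $H_t$ generates the curve, then $\|\dot\psi_t\|=\Delta H_t$ [15], so the Fubini-Study length is $\mathcal L=\tau\langle\!\langle\Delta H_t\rangle\!\rangle$. Every curve is generated by $H_t=i[\dot\rho_t,\rho_t]$, for which only the energies $\pm\|\dot\psi_t\|$ are occupied. In terms of an arbitrary lift $\phi_t$,

$$
\gamma=\arg\langle\phi_0|\phi_\tau\rangle+i\int_0^\tau\langle\phi_t|\dot\phi_t\rangle\,dt \mod 2\pi,\qquad \Delta^2H_t=\|\dot\phi_t\|^2-|\langle\phi_t|\dot\phi_t\rangle|^2. \tag{3}
$$

The averaged state is $\bar\rho=\langle\!\langle\rho_t\rangle\!\rangle$. It governs the response to static errors. If $H_t$ is replaced by $H_t+\eta W$ with $W$ bounded, the first term of the Dyson series multiplies the return amplitude by

$$
1-i\eta\tau\operatorname{tr}(W\bar\rho)+O(\eta^2).
$$

By Ky Fan's principle [16], the maximum of $\operatorname{tr}(\Pi\bar\rho)$ over projections $\Pi$ of rank at most $k$ is $\lambda_1+\dots+\lambda_k$. This sum is therefore the largest rate, per unit $\eta$, at which a perturbation by such a projection shifts the phase.

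Let $\sigma_1\ge\sigma_2\ge\cdots\ge0$ be summable. A family $p$ of nonnegative numbers is majorized by $\sigma$, written $p\prec\sigma$, if it has the same sum and any $k$ of its members add up to at most $\sigma_1+\dots+\sigma_k$. Convex combinations of rearrangements of $\sigma$ are majorized by $\sigma$. We write $\bar\rho\prec\sigma$ when $\lambda\prec\sigma$. This constraint caps the sensitivity to perturbations of each rank.

With $T_k(\sigma)=\sum_{i>k}\sigma_i$ we define

$$
A(\sigma)=\sum_{k\text{ odd}}kT_k(\sigma),\qquad B(\sigma)=\sum_{k\text{ even}}kT_k(\sigma),\qquad C(\sigma)=\sum_{k\ge1}T_k(\sigma).
$$

If $\lambda\prec\sigma$, each of these is at least as large for $\lambda$ as for $\sigma$.

## 3. A refined Mandelstam-Tamm type estimate

For a probability vector $\sigma$, put

$$
F(\gamma,\sigma)=\gamma(2\pi-\gamma)+4\pi^2\max\{B(\sigma),\,A(\sigma)-x_*\}.
$$

Every closed curve of pure states with geometric phase $\gamma$ and $\bar\rho\prec\sigma$ satisfies

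$$
\tau^2\langle\!\langle\Delta^2H_t\rangle\!\rangle\ \ge\ F(\gamma,\sigma). \tag{4}
$$

The choice $\sigma=\lambda$ gives (2). We derive (4) in Section 6.2.

A nonconstant curve can be reparametrized to have constant speed. This preserves its length and phase, and its time average becomes the arc-length average $\bar\rho_{\mathcal L}=\mathcal L^{-1}\int_0^\tau\rho_t\,\Delta H_t\,dt$. Hence, whenever $\bar\rho_{\mathcal L}\prec\sigma$,

$$
\tau\,\langle\!\langle\Delta H_t\rangle\!\rangle=\mathcal L\ \ge\ \sqrt{F(\gamma,\sigma)}. \tag{5}
$$

For $\sigma=(1,0,\dots)$ this is (1). With $\sigma$ the spectrum of $\bar\rho_{\mathcal L}$, it is strictly stronger than (1) for every loop that is not confined to a two-dimensional subspace. It is also strictly stronger for every qubit loop with $\sigma_2>x_*$.

Since $B\ge2T_2$, the estimate also shows that (1) is stable. Averaged over arc length, the population outside a suitable two-dimensional subspace is at most $(\mathcal L^2-\gamma(2\pi-\gamma))/8\pi^2$.

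### 3.1 Tightness of the estimate

Let $\sigma$ have $r$ nonzero entries. We show that for every $\gamma$, a time-independent Hamiltonian with at most $r+1$ levels saturates (4) and (5).

Given a probability distribution $p$ on $\mathbb Z$ with mean $x$, consider

$$
H=\frac{2\pi}{\tau}\sum_m(m-x)|m\rangle\langle m|,\qquad \psi_0=\sum_m\sqrt{p_m}\,|m\rangle. \tag{6}
$$

The curve $e^{-itH}\psi_0$ is horizontal, has constant speed, and ends at $e^{i\gamma}\psi_0$. Its averaged state has eigenvalues $p_m$, and $\tau^2\Delta^2H=4\pi^2\operatorname{Var}p$. It therefore suffices to find $p\prec\sigma$ with mean $x$ and variance $F/4\pi^2$.

We use the windows $I_k(z)=\{m\in\mathbb Z:|m-z|<k/2\}$. Such a window has $k$ elements if $z$ is an integer and $k$ is odd, or if $z=\frac12$ and $k$ is even. Summing arithmetic progressions gives

$$
(m-z)^2=\sum_{k\text{ odd},\ m\notin I_k(z)}k\quad(z=0,1),\qquad m(m-1)=\sum_{k\text{ even},\ m\notin I_k(1/2)}k. \tag{7}
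$$

Arrange $\sigma$ on the integers by setting $q_0=\sigma_1$, $q_j=\sigma_{2j}$, and $q_{-j}=\sigma_{2j+1}$ for $j\ge1$. The weight of $q$ outside $I_k(0)$ for odd $k$, and outside $I_k(\frac12)$ for even $k$, is $T_k(\sigma)$. By (7),

$$
\sum_m m^2q_m=A,\qquad \sum_m m(m-1)q_m=B.
$$

The mean of $q$ is thus $\mu=A-B$, and

$$
0\le\mu=\sum_{j\ge1}j(\sigma_{2j}-\sigma_{2j+1})\le\sum_{j\ge1}j(\sigma_{2j}-\sigma_{2j+2})=\sum_{j\ge1}\sigma_{2j}\le\tfrac12 .
$$

The reflection $m\mapsto1-m$ exchanges the means $x$ and $1-x$, so we may assume $x\le\frac12$. There are two cases.

- If $x\le\mu$, mix $q_m$ with $q_{-m}$, whose mean is $-\mu$, so that the mixture has mean $x$. Its second moment is $A$, so its variance is $x(1-x)+A-x$. Here $A-x\ge B$.
- If $x\ge\mu$, mix $q_m$ with $q_{1-m}$, whose mean is $1-\mu$, so that the mixture has mean $x$. The expectation of $m(m-1)$ is $B$, so the variance is $x(1-x)+B$. Here $B\ge A-x$.

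In both cases the mixture is majorized by $\sigma$, has variance $F/4\pi^2$, and occupies at most $r+1$ integers. Hence $F(\gamma,\sigma)$ is the exact minimum of the left side of (4).

**Remark.** The Bhatia-Davis inequality [17] bounds $\Delta^2H_t$ from above by $\langle H_t-\epsilon_{\min;t}\rangle\langle\epsilon_{\max;t}-H_t\rangle$, where the energies are the extreme occupied ones. Inserting this in (5) strengthens the third bound of [3] in the same way. The result is tight, because $i[\dot\rho_t,\rho_t]$ generates the optimal curves with only two occupied energies.

### 3.2 The evolutions that saturate the estimate

Equality holds in (2) if and only if both of the following are true.

1. The curve is generated by a time-independent Hamiltonian as in (6), for some orthonormal vectors $|m\rangle$.
2. For some $z\in\{0,\frac12,1\}$, we have $p_m\ge p_{m'}$ whenever $|m-z|<|m'-z|$.

We prove this in Section 6.3. In particular, a curve that cannot be generated by a time-independent Hamiltonian is never optimal.

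### 3.3 Phases that are insensitive to every static perturbation

In dimension $d$, the phase is unaffected to first order by every traceless static perturbation exactly when $\bar\rho=\mathbb 1/d$. For this spectrum, $q$ is uniform on $d$ consecutive integers. Its variance is $(d^2-1)/12$, and $\mu$ is $0$ for odd $d$ and $\frac12$ for even $d$. Estimate (4) becomes

$$
\tau^2\langle\!\langle\Delta^2H_t\rangle\!\rangle\ \ge\ \frac{\pi^2(d^2-1)}{3}+\gamma'(2\pi-\gamma'),\qquad \gamma'=\gamma+(d-1)\pi \mod 2\pi, \tag{8}
$$

with $\gamma'\in[0,2\pi)$. The resulting time bound grows linearly with $d$, whereas the right side of (1) never exceeds $\pi$. For a qubit and $\gamma\le\pi$, the right side of (8) is $2\pi^2-\gamma^2$. A small robust phase is thus more expensive than the phase $\pi$.

The optimal system of Section 3.1 may need $d+1$ levels. We now show that the extra level saves very little. Let $d\ge3$, $\tau=1$, and $y=\gamma'/2\pi$, and define

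$$
\phi_t=b_t|0\rangle+a_t\sum_{k=1}^{d-1}e^{-2\pi i(k-d/2)t}|k\rangle,\qquad b_t=\frac{\sqrt{1-y}\,e^{i\pi dt}+\sqrt y\,e^{-i\pi dt}}{\sqrt d},\qquad a_t=\sqrt{\frac{1-|b_t|^2}{d-1}} .
$$

Here $|b_t|^2=(1+2\sqrt{y(1-y)}\cos2\pi dt)/d\le2/d$. Each component of $\phi_t$ has mean squared modulus $1/d$. The $k$th component is $e^{i\pi dt}e^{-2\pi ikt}$ times a function of period $1/d$, so the off-diagonal elements of $\bar\rho$ vanish. Hence $\bar\rho=\mathbb 1/d$.

We have $\phi_1=e^{i\pi d}\phi_0$ and $i\langle\phi_t|\dot\phi_t\rangle=\pi(2y-1)$. By (3), the geometric phase is $\gamma$, and

$$
\langle\!\langle\Delta^2H_t\rangle\!\rangle=\frac{4\pi^2}{d}\sum_{k=0}^{d-1}\Big(k-\frac d2\Big)^2-\pi^2(2y-1)^2+(d-1)\langle\!\langle\dot a_t^2\rangle\!\rangle .
$$

The first two terms add up to the right side of (8). For the last term,

$$
(d-1)\langle\!\langle\dot a_t^2\rangle\!\rangle=\Big\langle\!\!\Big\langle\frac{4\pi^2y(1-y)\sin^22\pi dt}{1-|b_t|^2}\Big\rangle\!\!\Big\rangle\le\frac{\pi^2d}{2(d-2)}\le\frac{3\pi^2}{2}.
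$$

So in dimension exactly $d$, and for every $\gamma$, estimate (8) is sharp up to the additive constant $3\pi^2/2$. The relative gap is $O(d^{-2})$.

### 3.4 The mean uncertainty and the time average

Estimate (4) pairs the time average with the root-mean-square uncertainty, and (5) pairs the arc-length average with the mean uncertainty. For the remaining pairing relevant to (1), we show in Section 6.4 that

$$
\tau\,\langle\!\langle\Delta H_t\rangle\!\rangle\ \ge\ \frac{\pi}{2\lambda_1}\qquad\text{if }\lambda_1\le\tfrac12 . \tag{9}
$$

The constant cannot be improved for any $\gamma$. For $d\ge3$, join $|1\rangle,|2\rangle,\dots,|d\rangle,e^{i\gamma}|1\rangle$ in this order by horizontal quarter circles. The loop has phase $\gamma$ and length $d\pi/2$. If the edges are traversed quickly and equal times are spent at the vertices, $\lambda_1$ tends to $1/d$.

## 4. An estimate for holonomic gates and mixed states

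Consider a closed curve

$$
\rho_t=\sum_{j=1}^nw_j|\psi_{j;t}\rangle\langle\psi_{j;t}|
$$

with constant weights $w_j>0$ and orthonormal vectors $\psi_{j;t}$. The vectors are parallel transported, meaning that $\langle\psi_{j;t}|\dot\psi_{l;t}\rangle=0$ whenever $w_j=w_l$. The holonomy $\psi_{j;0}\mapsto\psi_{j;\tau}$ is a unitary that preserves the eigenspaces of $\rho_0$. We choose the initial vectors to diagonalize it, so that $\psi_{j;\tau}=e^{i\gamma_j}\psi_{j;0}$ with $\gamma_j=2\pi x_j\in[0,2\pi)$. Put

$$
v_t^2=\sum_jw_j\|\dot\psi_{j;t}\|^2,\qquad \mathcal E=\tau^2\langle\!\langle v_t^2\rangle\!\rangle .
$$

If all $w_j=1$, then $\rho_t$ is the projection onto a moving computational space, the holonomy is a gate, and $v_t^2=\frac12\operatorname{tr}\dot\rho_t^2$. If $\sum_jw_j=1$, then $\rho_t$ is a mixed state, and $v_t\le\Delta H_t$ for any Hamiltonian that generates it. Indeed, $\dot\psi_{j;t}$ is the component of $-i(H_t-\langle H_t\rangle)\psi_{j;t}$ orthogonal to the eigenspace containing $\psi_{j;t}$.

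For constant weights, the inequalities of [5, 7] bound the squared length from below by $\sum_jw_j\gamma_j(2\pi-\gamma_j)$. The following three statements strengthen them. Again $\lambda$ is the spectrum of $\bar\rho=\langle\!\langle\rho_t\rangle\!\rangle$. As in (5), $\mathcal E$ may be replaced by the squared length if the arc-length average is used.

**An explicit remainder.** With $x_{j*}=\min\{x_j,1-x_j\}$,

$$
\mathcal E\ge\sum_jw_j\gamma_j(2\pi-\gamma_j)+4\pi^2\max\Big\{\sum_{k\text{ even}}kT_{nk}(\lambda),\ \sum_{k\text{ odd}}kT_{nk}(\lambda)-\sum_jw_jx_{j*}\Big\}. \tag{10}
$$

**The optimal bound for any majorization constraint.** If the dimension is unrestricted, the infimum of $\mathcal E$ over loops with the given holonomy and $\bar\rho\prec\sigma$ is the value of the linear program

$$
\inf\Big\{4\pi^2\sum_{j,m}w_jp_{jm}(m-x_j)^2\ :\ p_{jm}\ge0,\ \sum_mp_{jm}=1,\ \sum_m m\,p_{jm}=x_j,\ (w_jp_{jm})\prec\sigma\Big\}. \tag{11}
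$$

Every feasible point with finite cost is realized by a time-independent Hamiltonian.

**The exact cost under a sensitivity bound.** Let $\sigma^{\kappa}$ be the probability vector with tails $T_k=\max\{1-k\kappa,0\}$. For every holonomy and every $\kappa>0$,

$$
\min_{\lambda_1\le\kappa}\mathcal E=\sum_{j=1}^nw_j\,F\big(\gamma_j,\sigma^{\kappa/w_j}\big), \tag{12}
$$

and the minimum is attained in finite dimension. For $\kappa\ge\max_jw_j$ the constraint is void, and (12) reduces to the earlier bounds.

For a gate, a perturbation $\eta|\chi\rangle\langle\chi|$ causes a first-order error within the computational space of trace norm $|\eta|\tau\langle\chi|\bar\rho|\chi\rangle$. Thus $\lambda_1$ is the worst-case rate of this error. As an example, the Hadamard gate has eigenphases $0$ and $\pi$, and its least unconstrained cost is $\mathcal E=\pi^2$. Requiring $\lambda_1\le\frac12$ raises the least cost to exactly $3\pi^2$.

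## 5. A Margolus-Levitin type estimate

Suppose that a time-independent $H$ generates a nonstationary closed curve with finitely many occupied energies, the extreme ones being $\epsilon_{\min}$ and $\epsilon_{\max}$. If $\bar\rho\prec\sigma$ and $C=C(\sigma)$, then

$$
\tau\ge\max\Big\{\frac{\gamma+2\pi\lceil C-x\rceil}{\langle H-\epsilon_{\min}\rangle},\ \frac{2\pi\lceil C+x\rceil-\gamma}{\langle\epsilon_{\max}-H\rangle}\Big\}. \tag{13}
$$

This complements the corresponding bound in [3], which uses the occupied energies nearest to $\langle H\rangle$ and has numerators $\gamma$ and $2\pi-\gamma$. In (13) the denominators are the usual Margolus-Levitin resources, and the numerators grow with the robustness.

Each quotient is tight. Let $s=\lceil C-x\rceil-(C-x)\in[0,1)$. Give the energy $2\pi m/\tau$, for $m\ge0$, the occupation $(1-s)\sigma_{m+1}+s\sigma_m$, where $\sigma_0=0$. This distribution is majorized by $\sigma$, occupies $m=0$, and has mean $C+s=x+\lceil C-x\rceil$. The phase is therefore $\gamma$, and the first quotient equals $\tau$. Reversing the signs of $H$ and $\gamma$ handles the second quotient.

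## 6. Derivations of the estimates

### 6.1 The harmonics of a horizontal lift

Let $\psi_t$ be a horizontal curve of unit vectors with $\psi_\tau=e^{2\pi ix}\psi_0$. Then $e^{-2\pi ixt/\tau}\psi_t$ is closed and has square-integrable velocity. It therefore has an absolutely convergent Fourier series, and

$$
\psi_t=\sum_{m\in\mathbb Z}e^{-2\pi i(m-x)t/\tau}c_m .
$$

The vectors $c_m$ need not be orthogonal. Put $p_m=\|c_m\|^2$. Parseval's identity, applied to $\|\psi_t\|^2=1$, to $\langle\psi_t|\dot\psi_t\rangle=0$, and to $\|\dot\psi_t\|^2$, gives

$$
\sum_mp_m=1,\qquad\sum_m m\,p_m=x,\qquad\tau^2\langle\!\langle\|\dot\psi_t\|^2\rangle\!\rangle=4\pi^2\operatorname{Var}p. \tag{14}
$$

Applied to $\langle\chi|\psi_t\rangle$ for an arbitrary vector $\chi$, it gives $\bar\rho=\sum_m|c_m\rangle\langle c_m|$.

Let $I$ be a set of $k$ indices, and let $\Pi$ project onto the span of the $c_m$ with $m\in I$. The rank of $\Pi$ is at most $k$, so Ky Fan's principle yields

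$$
\sum_{m\in I}p_m+\sum_{m\notin I}\|\Pi c_m\|^2=\operatorname{tr}(\Pi\bar\rho)\le\lambda_1+\dots+\lambda_k. \tag{15}
$$

Hence $p\prec\lambda$.

### 6.2 Derivation of the Mandelstam-Tamm type bound

Let $p\prec\sigma$ be any distribution on $\mathbb Z$ with mean $x$ and finite variance. Expanding the squares shows that

$$
\operatorname{Var}p-x(1-x)=\sum_mp_m\,m(m-1)=\sum_mp_m\,m^2-x=\sum_mp_m(m-1)^2-(1-x). \tag{16}
$$

The weight of $p$ outside any set of $k$ integers is at least $T_k(\sigma)$. Averaging (7) over $p$ therefore gives

$$
\sum_mp_m\,m(m-1)\ge B(\sigma),\qquad\sum_mp_m(m-z)^2\ge A(\sigma)\quad(z=0,1). \tag{17}
$$

Together, (16) and (17) imply

$$
4\pi^2\operatorname{Var}p\ge F(\gamma,\sigma). \tag{18}
$$

By Section 6.1, the harmonic weights of the horizontal lift satisfy $p\prec\lambda\prec\sigma$. So (4) follows from (14) and (18).

### 6.3 Derivation of the equality conditions

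Suppose that equality holds in (2). Then one of the three inequalities in (17) is an equality for $\sigma=\lambda$. Let $z\in\{0,\frac12,1\}$ be the center of its windows. Each of these windows $I_k(z)$ must carry the weight $\lambda_1+\dots+\lambda_k$.

By (15), the vectors $c_m$ inside a window are then orthogonal to those outside it. Two indices at different distances from $z$ are separated by some window. Thus $\langle c_m|c_{m'}\rangle$ can be nonzero for $m\ne m'$ only when $m'=2z-m$. It follows that

$$
1=\|\psi_t\|^2=1+2\operatorname{Re}\sum_{m>z}e^{4\pi i(m-z)t/\tau}\langle c_m|c_{2z-m}\rangle .
$$

The frequencies in this sum are positive and distinct, so the remaining inner products vanish too.

The curve therefore has the form (6) with $|m\rangle=c_m/\|c_m\|$ for the nonzero $c_m$, and the $p_m$ are the eigenvalues of $\bar\rho$. Since each window carries the largest possible weight, $p$ is ordered as in condition 2.

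Conversely, conditions 1 and 2 make one of the inequalities in (17) an equality for $\sigma=\lambda$. Then (16) gives $4\pi^2\operatorname{Var}p\le F(\gamma,\lambda)$, and equality follows from (18).

### 6.4 Derivation of the bound on the mean uncertainty

For a qubit, (9) is the classical fact that a spherical loop shorter than a great circle lies in an open hemisphere. In general, parametrize the loop periodically by arc length as $\rho(s)$, and put $h=\frac12\min\{\mathcal L,\pi\}$. The loop is nonconstant because $\lambda_1\le\frac12$.

Fubini-Study distance is at most arc length, so $\operatorname{tr}(\rho(s)\rho(s'))\ge\cos^2(s-s')$ for $|s-s'|\le h$. For each $t$ this gives

$$
\int_0^{\mathcal L}\operatorname{tr}(\rho(s)\rho_t)\,ds\ge\int_{-h}^{h}\cos^2u\,du=h+\tfrac12\sin2h .
$$

Averaging over $t$ and using $\operatorname{tr}(\rho(s)\bar\rho)\le\lambda_1$, we obtain $\lambda_1\mathcal L\ge h+\frac12\sin2h$. If $\mathcal L<\pi$, this forces $\lambda_1>\frac12$. Hence $h=\pi/2$, and (9) follows.

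### 6.5 Derivation of the bounds for gates and mixed states

Each $\psi_{j;t}$ is horizontal and ends at $e^{i\gamma_j}\psi_{j;0}$. Section 6.1 provides Fourier coefficients $c_{jm}$ and distributions $p_{jm}=\|c_{jm}\|^2$ with means $x_j$ such that

$$
\mathcal E=4\pi^2\sum_jw_j\operatorname{Var}p_j,\qquad\bar\rho=\sum_{j,m}w_j|c_{jm}\rangle\langle c_{jm}| .
$$

The argument for (15), applied to the vectors $\sqrt{w_j}\,c_{jm}$, shows that $(w_jp_{jm})\prec\lambda$.

To prove (10), apply (16) and (7) to each $p_j$ and sum with the weights $w_j$. Do this once with $z=\frac12$ for all $j$, and once with $z$ the integer nearest to $x_j$. The $n$ windows of size $k$ contain $nk$ pairs $(j,m)$ in total. The weight outside them is thus at least $T_{nk}(\lambda)$, which gives the two terms in the maximum.

Next, every admissible loop yields a feasible point of (11) with cost $\mathcal E$. Conversely, given a feasible point with finite cost, take the direct sum of $n$ systems of the form (6), one for each $p_j$. The $n$ vectors move in mutually orthogonal subspaces, so they are parallel transported and acquire the phases $\gamma_j$. The averaged operator has eigenvalues $w_jp_{jm}$, and $\mathcal E$ equals the cost. A unitary change of basis identifies the initial vectors with the prescribed eigenvectors of the holonomy. This proves (11).

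Finally, $\lambda_1\le\kappa$ implies $p_{jm}\le\kappa/w_j$ for all $m$, which is equivalent to $p_j\prec\sigma^{\kappa/w_j}$. Applying (18) to each $p_j$ shows that $\mathcal E$ is at least the right side of (12). The direct sum of the optimal systems from Section 3.1 attains this value and has $\lambda_1\le\kappa$.

### 6.6 Derivation of the Margolus-Levitin type bound

For time-independent $H$, the horizontal lift is $e^{-it(H-\langle H\rangle)}\psi_0$. Comparison with Section 6.1 shows that the occupied energies are $\langle H\rangle+2\pi(m-x)/\tau$, with occupations $p_m$. If $m_0$ is the smallest occupied index, then

$$
\frac{\tau\langle H-\epsilon_{\min}\rangle}{2\pi}=x-m_0=\sum_{k\ge1}\ \sum_{m\ge m_0+k}p_m\ \ge\ \sum_{k\ge1}T_k(\sigma)=C .
$$

The least element of $x+\mathbb Z$ that is at least $C$ is $x+\lceil C-x\rceil$. This gives the first quotient in (13). If $m_1$ is the largest occupied index, the same argument gives $m_1-x\ge C$. Hence $m_1\ge\lceil C+x\rceil$, which gives the second quotient.

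## 7. Summary and outlook

We have added an explicit remainder to the isoholonomic inequality for the Aharonov-Anandan phase. The result is the exact trade-off between evolution time, geometric phase, and first-order sensitivity to static perturbations of every rank, and its optimizers are generated by time-independent Hamiltonians. For non-Abelian holonomies the corresponding problem reduces to a linear program, which we solved in closed form under a bound on the worst-case sensitivity.

Two questions are left open. The first is the minimum time when the spectrum of $\bar\rho$ is prescribed exactly. By Section 3.2, a given finite spectrum attains (2) for only finitely many phases. The second is the exact minimum in a fixed dimension, which Section 3.3 determines only up to an additive constant.
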